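# Local spanning trees from parent pointers: short proofs of the Peng–Wang theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Wang proved that a graph of maximum degree $d$ and conductance $\phi$ admits a local computation algorithm for a spanning tree of depth $O(\phi^{-2}\log n)$, with $O(\sqrt n(\phi^{-2}\log^2n+d))$ probes per query. We give a half-page proof, in which every vertex takes one step toward a nearest vertex that some random walks reached earlier. The same proof gives the sharper bound $O(\phi^{-1}\sqrt{nd}\log n)$. We also give short proofs of their two companion theorems, on random graphs and on minimum spanning trees, under weaker hypotheses.

## 1. Introduction

### 1.1 The model

Graphs are simple, with vertex set $V=[n]$ and $n\ge2$. A *local computation algorithm* (LCA) receives an edge and reports whether it lies in a subgraph $T$. It keeps no memory between queries. All queries share one random tape, so $T$ is determined by the input and the tape.

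In the *adjacency-list model*, a probe returns the degree of a vertex or a specified entry of its adjacency list, with the edge weight if there is one. The lists may be in any order. In the *general graph model*, a probe may also test whether two vertices are adjacent. The algorithm knows the numerical parameters of the problem. Our probe bounds hold for every query and every tape.

Write $\operatorname{vol}(A)=\sum_{v\in A}\deg v$. The *conductance* of a graph is the minimum of $e(A,V\setminus A)/\operatorname{vol}(A)$ over nonempty $A$ with $\operatorname{vol}(A)\le\operatorname{vol}(V)/2$. An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $\lambda$. The notation $\tilde O$ hides powers of $\log n$.

### 1.2 Previous results and our statements

Levi, Ron and Rubinfeld [LRR] observed that general graphs have no sublinear LCA for spanning trees, and studied sparse connected spanning subgraphs instead. Levi, Medina and Tubul [LMT] constructed such subgraphs with $\tilde O(\sqrt n/\phi^2)$ probes in bounded-degree graphs of conductance $\phi$. Peng and Wang [PW] then obtained exact spanning trees. Their main theorem [PW, Theorem 1.1] is the following statement without its last sentence.

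**Theorem 1.** *Let $G$ be connected, with maximum degree at most $d$ and conductance at least $\phi$. There is an LCA in the adjacency-list model whose subgraph is, with probability at least $1-1/n$, a spanning tree of depth, and hence stretch, $O(\phi^{-2}\log n)$. It makes $O(\sqrt n(\phi^{-2}\log^2n+d))$ probes per query. This can be improved to $O(\phi^{-1}\sqrt{nd}\log n)$.*

We also reprove their other two theorems.

**Theorem 2.** *Let $G\sim G(n,p)$ with $np\ge\ln^5n$. There is an LCA in the general graph model that makes $\tilde O(p^{-1/2})$ probes per query, and whose subgraph is a spanning tree with probability $1-n^{-\omega(1)}$ over $G$ and the tape. If $np\le n^{1/3}$, adjacency-list probes suffice.*

By Markov's inequality, with probability at least $1-1/n$ over $G$, the algorithm succeeds with probability at least $1-1/n$ over the tape. So it is an average-case LCA in the sense of [PW]. Their Theorem 1.2 is the case $np=n^\delta$ with constant $\delta>0$.

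**Theorem 3.** *Let $G$ be an $(n,d,\lambda)$-graph with $d\to\infty$ and $\lambda=o(d)$. Give its edges independent uniform weights from $\{1,\dots,W\}$, where $W\le d/2$. There is an LCA in the adjacency-list model that makes $\tilde O(d\sqrt{nd/W})$ probes per query and has the following property. With probability $1-O(1/n)$ over the weights, its subgraph is a minimum spanning tree with probability at least $1-1/n$ over the tape.*

Theorem 1.3 of [PW] also assumes $W=o(\log n)$, and it uses $\tilde O(\sqrt n\,d^2)$ probes.

### 1.3 What is simpler

I know of no proofs of these theorems other than those in [PW].

**The main theorem.** As in [LMT, PW], we let a breadth-first search run into random walks from a root; see also [AGJL]. The work in [PW] lies in showing that the result is a tree. They build a tree on the walks and then add a whole path for every other vertex. To make these paths compatible, they introduce a lexicographic order on paths and prove that chosen paths are closed under suffixes and merge when they meet. They then exclude cycles by induction and prove that a local algorithm simulates the global one.

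We keep only the *first edge* of each path. The paths then need not be compatible, and none of those steps is needed. One rule handles all vertices, on or off the walks, and ties are broken arbitrarily.

**Random graphs.** The proof in [PW] uses separate algorithms for $\delta\le1/3$ and $\delta>1/3$. It conditions on systems of increasing paths and tracks which vertex pairs remain random. We use one algorithm whose random choices involve disjoint sets of vertex pairs and are therefore independent.

**Minimum spanning trees.** The proof in [PW] uses a hierarchy of $W$ giant components, each with an auxiliary tree and a rank function. It relies on the structure and mixing theorems of [FKM, DK]. We use only the weight-1 giant component and Prim's algorithm, and we prove everything we need about percolation.

### 1.4 Tools

All three algorithms use the following observation, which also underlies the "proposal edges" of [PW, Section 4].

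**Pointer principle.** Fix a root $s$, and let each $v\ne s$ choose a neighbor $\operatorname{par}(v)$. If following these pointers from any vertex leads to $s$, then the edges $\{v,\operatorname{par}(v)\}$ form a spanning tree, since they connect the graph and there are at most $n-1$ of them. An edge $uv$ is in this tree exactly when $\operatorname{par}(u)=v$ or $\operatorname{par}(v)=u$. So a query costs two parent computations. If a computation gives up, that vertex has no pointer.

A *lazy walk* stays put with probability $1/2$ and otherwise moves to a uniform neighbor. The only external result used for Theorem 1 is the textbook mixing bound of Sinclair and Jerrum [SJ]; [PW] also quote a mixing bound. In a graph of conductance at least $\phi$, with $\pi(y)=\deg y/\operatorname{vol}(V)$, the lazy walk satisfies
$$
\left|\frac{P^t(x,y)}{\pi(y)}-1\right|\le\frac{(1-\phi^2/8)^t}{\min_z\pi(z)}.\tag{1}
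$$

Sections 3 and 4 use the Chernoff bounds. For a binomial variable $X$ with mean $\mu$, and for $0<\varepsilon<1$ and $t\ge6\mu$,
$$
\Pr[X\le(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/2},\qquad \Pr[X\ge2\mu]\le e^{-\mu/3},\qquad \Pr[X\ge t]\le2^{-t}.
$$
Section 4 also uses the standard cut bound for $(n,d,\lambda)$-graphs [AM]:
$$
e(A,V\setminus A)\ge(d-\lambda)\,|A|\,(1-|A|/n).\tag{2}
$$

## 2. Proof of the main theorem

Set $\tau=\lceil8\phi^{-2}\ln(2n^2)\rceil$, $r=\lceil4\sqrt n\ln n\rceil$ and $q=\lceil d\sqrt n\rceil$. Fix a root $s$.

> **Algorithm.** Using the shared tape, run $r$ independent lazy walks of $\tau$ steps from $s$. Let $t(v)\in\{0,\dots,\tau\}$ be the earliest step at which some walk is at $v$, or $\infty$ if no walk visits $v$.
>
> For $v\ne s$, run breadth-first search from $v$ until it meets a vertex $x$ with $t(x)<t(v)$. Let $\operatorname{par}(v)$ be the vertex after $v$ on the search path to $x$. Give up if $q$ list entries have been read without success.

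A query costs $O(r\tau+q)=O(\sqrt n(\phi^{-2}\log^2n+d))$ probes.

Since $\min_z\pi(z)\ge n^{-2}$, the right side of (1) is at most $1/2$ at time $\tau$. Hence, for every set $Q$,
$$
\Pr[\text{a given walk ends in }Q]\ge\frac{\pi(Q)}2\ge\frac{\operatorname{vol}(Q)}{2nd}.\tag{3}
$$
In particular, every vertex is within distance $\tau$ of $s$. Let $S$ be the set of vertices visited by the walks.

**If no search gives up, the pointers form a tree of depth at most $2\tau$.** A vertex $v\in S\setminus\{s\}$ has a neighbor with smaller $t$, namely one from which it was first entered. So its search succeeds within its own list, and its pointer decreases $t$. For $v\notin S$, the search finds a shortest path to $S$, so its pointer decreases the distance to $S$. Thus the pointers lead from any vertex to $S$ within $\tau$ steps, and from there to $s$ within $\tau$ more.

**With probability at least $1-1/n$, no search gives up.** We may assume $\operatorname{vol}(V)\ge q$, since otherwise every search has enough budget to reach $s$. Consider the first $q$ entries read by a breadth-first search from $v$ that is never stopped. Let $Q_v$ be the set of vertices whose lists they are read from. This set does not depend on the walks, and $\operatorname{vol}(Q_v)\ge q$.

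If the search from $v$ gives up, then $v\notin S$, because $q\ge d$, and the search met no vertex of $S$. So every walk misses $Q_v$. By (3), this has probability at most
$$
e^{-rq/(2nd)}\le n^{-2}.
$$
A union bound over $v$ completes the proof of the Peng–Wang theorem. ∎

**The sharper bound.** The argument used only $q\ge d$ and $rq\ge4nd\ln n$. We may assume $d\le n$. If $\phi\sqrt{nd}\ge1$, take
$$
r=\lceil\phi\sqrt{nd}\rceil,\qquad q=\lceil4\phi^{-1}\sqrt{nd}\ln n\rceil,
$$
which gives $r\tau+q=O(\phi^{-1}\sqrt{nd}\log n)$. Otherwise $nd<\phi^{-1}\sqrt{nd}$, so we can read the whole graph and use a breadth-first tree. This proves the last sentence of Theorem 1. By the AM–GM inequality, the new bound is never worse than the original one. ∎

**Remark.** The algorithm needs only a root and an upper bound $n$ on the number of vertices. It does not need to know the vertex set. We use this in Section 4.

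## 3. Random graphs: proof of Theorem 2

We keep one idea from [PW]: a vertex that cannot find a small connected core follows a long path, on which some other vertex can. We force the path to be long by arranging the vertices in cyclic layers.

Let $n$ be large, and set
$$
k=\lceil p^{-1/2}\ln^2n\rceil,\qquad L=\min\{k,\lfloor np/\ln^2n\rfloor\},\qquad \ell=\lceil k/L\rceil .
$$
Then $L\ge\ln^2n$, $k\le\ell L\le2k$ and $k^2=o(n)$.

Let $U=\{1,\dots,\lfloor n/2\rfloor\}$ and $R=V\setminus U$. Split $U$ by residue modulo $L$ into layers $U_i$, $i\in\mathbb Z/L\mathbb Z$. Each layer has at least $n/(3L)$ vertices.

**The algorithm.** Let $\operatorname{pick}(v,X)$ be a uniform neighbor of $v$ in $X$. It is found by sampling entries of the list of $v$ until one lies in $X$. Each pick below has its own part of the tape. For the analysis only, if $v$ has no neighbor in $X$, let the pick be a uniform element of $X$.

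- The *core* is the path $S=\{s_1,\dots,s_k\}$ with root $s_1=n$ and $s_{i+1}=\operatorname{pick}(s_i,R\setminus\{s_1,\dots,s_i\})$.
- For $v\in U_i$, let $f(v)=\operatorname{pick}(v,U_{i+1})$ and $g(v)=\operatorname{pick}(v,U_{i+2})$.
- For $v\in R$, let $f(v)=\operatorname{pick}(v,U_0)$.

Call $v\in U$ *good* if one of $v,g(v),\dots,g^{\ell-1}(v)$ has a neighbor in $S$. The pointers are as follows.

- The core vertex $s_{i+1}$ points to $s_i$.
- A good vertex $v$ points to its least neighbor in $S$ if it has one, and to $g(v)$ otherwise.
- Every other vertex $v\notin S$ points to $f(v)$.

**Cost.** The number of candidates for a pick is $\operatorname{Bin}(|X|,p)$, with mean at least $\frac13\ln^2n$. This includes the core picks, since each involves only pairs not involved in the earlier ones. By the Chernoff bounds, with probability $1-n^{-\omega(1)}$, all degrees are at most $2np$ and each of the $O(n)$ picks has at least $p|X|/2$ candidates.

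A sampled entry then lies in $X$ with probability at least $|X|/(4n)$. So with probability $1-n^{-\omega(1)}$, every core pick takes $O(\log^2n)$ probes and every other pick takes $O(L\log^2n)$.

We can find the neighbors of a vertex in $S$ by $k$ pair probes or by reading its list. The cheaper method costs $O(\min\{k,np\})=\tilde O(L)$. When $np\le n^{1/3}$ we have $np\le k$, so reading the list suffices.

Computing the core and one parent therefore costs $\tilde O(k+\ell L)=\tilde O(p^{-1/2})$ probes. We give up on any computation that exceeds this budget.

**Correctness.** From a good vertex, the pointers follow $g$ to a neighbor of $S$ and then lead to the root. Vertices of $R\setminus S$ point into $U$. So it suffices to show that for every $v\in U$, one of the vertices $z_i=f^i(v)$, $1\le i\le L$, is good.

Given $G$, the picks are uniform among their candidates, whatever the order of the lists. Since $L\ge5$, the picks $f(u)$ and $g(u)$ for $u\in U$ involve pairwise disjoint sets of pairs inside $U$. The core involves only pairs inside $R$. Hence these picks, the core, and the edges between $U$ and $R$ are mutually independent. By symmetry, each of these $f(u)$ and $g(u)$ is uniform in its target layer.

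Fix $v=z_0$ and condition on the core. In round $i=1,\dots,L$, first reveal the $\ell$ vertices
$$
z_i,\ g(z_i),\ \dots,\ g^{\ell-1}(z_i),
$$
and then reveal the edges between them and $S$. Call a term *new* if it has not appeared earlier in this round or in a previous round.

The vertices $z_0,\dots,z_{L-1}$ lie in distinct layers. So $f(z_{i-1})$ has not been revealed before round $i$, and $z_i$ is uniform in its layer given the past. Likewise, the $g$-image of a new term is uniform in its layer. At most $2k$ terms are ever listed. Therefore the conditional probability that some term of the round is not new is at most
$$
\ell\cdot\frac{2k}{n/(3L)}\le\frac{12k^2}{n}\le\frac12 .
$$
If all $\ell$ terms are new, their $\ell k$ pairs with $S$ are still unrevealed. So, whatever happened in earlier rounds, $z_i$ is good with probability at least
$$
\tfrac12(1-e^{-p\ell k})\ge\tfrac14\min\{1,p\ell k\}.
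$$
Since $\ell L\ge k$, all $L$ rounds fail with probability at most
$$
\exp\!\left(-\tfrac14\min\{L,pk^2\}\right)\le\exp\!\left(-\tfrac14\ln^2n\right).
$$
A union bound over $v$ finishes the proof. ∎

## 4. Minimum spanning trees: proof of Theorem 3

Let $n$ be large. If $W=1$, apply Theorem 1, since $G$ has constant conductance by (2). So assume $W\ge2$, and put
$$
c=\frac dW\ge2,\qquad \gamma=\frac{c}{5\cdot10^4\ln n},\qquad K=\lceil1/\gamma\rceil=O(\log n),\qquad \Delta=2c\ln n .
$$
Call an edge *light* if its weight is 1, and let $H$ be the spanning subgraph of light edges. Let $B$ be the union of the components of $H$ that have at least $K$ vertices.

Order the edges by weight, breaking ties by a fixed order of their names. *Prim's algorithm from $v$* starts with the set $\{v\}$. It repeatedly takes the first edge leaving the current set and adds that edge's other endpoint.

**Lemma 4.** *With probability $1-O(1/n)$, both of the following hold.*

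1. *From every starting vertex, the $K$-th vertex of Prim's algorithm lies in $B$.*
2. *The graph $H[B]$ is connected, has maximum degree at most $\Delta$, and has conductance at least $\gamma/\Delta=\Omega(1/\log^2n)$.*

### 4.1 The theorem follows from the lemma

Let the root be the $K$-th vertex of Prim's algorithm from vertex 1. Inside $B$, use the pointers given by Theorem 1 for $H[B]$. With probability at least $1-1/n$ they form a spanning tree $T_B$ of $H[B]$.

For $v\notin B$, run Prim's algorithm from $v$ until it first reaches $B$, giving up after $K$ vertices. The edges it has taken contain a unique path from $v$ to $B$. Let $\operatorname{par}(v)$ be the vertex after $v$ on this path.

To prove correctness, move the edges of $T_B$ to the front of the edge order. They are light, so the order still respects the weights. Kruskal's algorithm in this order gives a minimum spanning tree $T\supseteq T_B$, and $T$ contains the first edge of every cut.

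No edge of $T_B$ leaves a set disjoint from $B$. So every edge that Prim's algorithm takes from such a set lies in $T$. The path from $v$ to $B$ is therefore the beginning of the path in $T$ from $v$ to the root. Thus our pointers are exactly the parent pointers of $T$.

Membership in $B$ is tested with $O(Kd)$ probes, by exploring $H$ until $K$ vertices are found or the component is exhausted. So a parent outside $B$ costs $O(K^2d)$ probes. A probe to $H[B]$ is simulated by reading one list of $G$. So a parent inside $B$ costs $d\cdot\tilde O(\sqrt{n\Delta})=\tilde O(d\sqrt{nd/W})$ probes. ∎

### 4.2 Proof of Lemma 4

Steps 1 and 3 adapt two arguments from Pete's appendix to [CP]: reading an exploration as a sequence of independent trials (see also [KS]), and deleting a few boundary edges. Here the exploration is Prim's algorithm itself, so one estimate gives both parts of the lemma.

Let $\beta=0.48$ if $c<3$, and $\beta=1/2$ otherwise. Let $A_k(v)$ be the set of the first $k$ vertices of Prim's algorithm from $v$. Call a set *closed* if no light edge leaves it.

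**Step 1: for every $v$ and every $k\le\beta n$,**
$$
\Pr[A_k(v)\text{ is closed}]\le n^{-5\gamma k}.\tag{4}
$$

Reveal the weights only as Prim's algorithm needs them. At each step, go through the untested edges leaving the current set, in name order, and test whether each is light. Take the first light edge found. If there is none, reveal the weights of the leaving edges, all of which have now been tested, and take the first in the edge order.

Each test concerns an edge about which nothing has been revealed. So the outcomes are independent trials with success probability $1/W$. Extend them to an infinite sequence of such trials. Every successful test adds a vertex.

By (2), at least $N=\lceil(d-\lambda)(1-\beta)k\rceil$ edges leave $A_k(v)$. If this set is closed, all of them are tested before a $k$-th success occurs. So the first $N$ trials contain fewer than $k$ successes.

Since $c(1-\beta)\ge\max\{1.04,\,c/2\}$ and $\lambda=o(d)$, the expected number of successes is $N/W\ge\max\{1.03,\,c/3\}\,k$. The Chernoff bound with $\varepsilon=0.029$ gives probability at most $e^{-ck/10^4}=n^{-5\gamma k}$.

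**Step 2: Prim's algorithm reaches $B$.** By (4) and a union bound, with probability $1-O(1/n)$ no $A_k(v)$ with $K\le k\le\beta n$ is closed.

Prim's algorithm absorbs the components of $H$ one at a time, and its set is closed whenever it completes one. So the component containing its $K$-th vertex is completed only when the set has more than $\beta n$ vertices. That component has more than $\beta n-K\ge K$ vertices, which proves part 1.

**Step 3: connected sets expand.** Fix $v$ and $k$ with $K\le k\le\beta n$. Suppose that some $k$-set containing $v$ induces a connected subgraph of $H$ and has at most $\gamma k$ light edges leaving it. Delete those edges. In the resulting graph $H'$, the component of $v$ has exactly $k$ vertices.

Since $1/W\le1/2$, the outcome $H'$ is at least as likely as $H$. Each $H'$ arises from at most $(|E(G)|+1)^{\gamma k}\le n^{2\gamma k}$ graphs $H$. Finally, whenever the light component of $v$ has exactly $k$ vertices, it equals $A_k(v)$ and is closed. By (4), our supposition has probability at most
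$$
n^{2\gamma k}\cdot n^{-5\gamma k}\le n^{-3}.
$$
So with probability at least $1-1/n$, every connected set $A$ of $H$ with $K\le|A|\le\beta n$ has more than $\gamma|A|$ light edges leaving it.

**Step 4: degrees and the size of $B$.** Each degree in $H$ is binomial with mean $c$. So all degrees are at most $\Delta$, except with probability $n2^{-\Delta}\le1/n$.

Also $|B|\le2\beta n$ with probability $1-O(1/n)$. This is trivial if $c\ge3$. If $c<3$, each vertex is isolated in $H$ with probability $(1-c/d)^d>0.049$. Two such events are independent unless the vertices are adjacent in $G$, and then their covariance is at most $1/W$. The number of isolated vertices therefore has variance at most $n+nd/W\le4n$. By Chebyshev's inequality it is at least $0.04n$ with probability $1-O(1/n)$. Here $K\ge2$, so isolated vertices lie outside $B$.

**Step 5: conductance.** Assume the conclusions of Steps 2–4. Let $A\subseteq B$ with $|A|\le|B|/2\le\beta n$. Every component $A'$ of $H[A]$ has at least $\gamma|A'|$ light edges leaving it:

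- If $|A'|\ge K$, this is Step 3.
- If $|A'|<K$, then $A'$ is not a whole component of $H$, by the definition of $B$. So at least one light edge leaves it, and $\gamma|A'|<1$.

All these edges end in $B\setminus A$. Summing over the components gives $e_H(A,B\setminus A)\ge\gamma|A|$. Thus every cut of $H[B]$ has at least $\gamma$ edges per vertex of its smaller side. Since degrees are at most $\Delta$, the graph $H[B]$ is connected and has conductance at least $\gamma/\Delta$. ∎
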